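\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathsf{REV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Price of Non-Clairvoyance in Dynamic Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who auctions one item in each of $T$ periods to $n$ buyers
with independent values, subject to dynamic incentive compatibility and ex-post
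individual rationality. A mechanism is \emph{non-clairvoyant} if it never uses
the value distributions of future periods. Mirrokni, Paes Leme, Tang, and Zuo
[EC'18; Econometrica 2020] showed that such mechanisms can guarantee $1/5$ of
the optimal clairvoyant revenue ($1/3$ for one buyer), that they cannot
guarantee more than $1/2$, and that $1/2$ is attained for two periods.

We settle whether $1/2$ is attainable for every horizon: it is not, already for
one buyer and seven periods. We also give a non-clairvoyant mechanism that earns
$3/8$ of the optimal revenue for any number of buyers and periods. This improves
the approximation ratio from $5$ to $8/3$, and it also improves the ratio of $3$
for one buyer. The mechanism is truthful against every fixed sequence of
competing bids, while the benchmark only has to be truthful in the Bayesian
sense.

Our main tool is a dynamic counterpart of the cap-parameterized revenue
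inequality that Giannakopoulos and Hahn recently proved for a static buyer. We
apply it with random caps, drawn from an independent copy of the competing bids,
and with Lagrangian multipliers built from the account balances of our own
mechanism.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller who meets the same buyers repeatedly can do much better than running
Myerson's auction~\cite{Mye81} in every period. The utility that a buyer gains
today can be charged tomorrow, as a fee for better terms on an item whose value
she does not know yet. The resulting increase in revenue can exceed any constant
factor, even if no buyer may ever end up with negative utility~\cite{PPPR16}.
However, the best way to sell today's item then depends on the value
distributions of all later items, and a seller rarely has such forecasts.

Mirrokni, Paes Leme, Tang, and Zuo~\cite{MPTZ20} introduced
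\emph{non-clairvoyant} mechanisms to measure how much these forecasts are worth.
Such a mechanism sees the distributions of a period only when that period
begins, and it is compared with the optimal mechanism that knows all of them in
advance. For two periods they proved that the best possible approximation ratio
is exactly $2$. For longer horizons they placed it in $[2,3]$ for one buyer and
in $[2,5]$ for many. This leaves open whether half of the optimal revenue can
always be secured without forecasts. We answer this question in the negative,
and we improve both upper bounds.

\subsection{Related Work}

\paragraph{Dynamic auctions with ex-post participation}
Papadimitriou, Pierrakos, Psomas, and Rubinstein~\cite{PPPR16} studied the
complexity of optimal dynamic auctions and separated their revenue from that of
static ones. The clairvoyant mechanisms in our lower bound are variants of their
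two-period example. Optimal mechanisms for independent values were characterized
by Ashlagi, Daskalakis, and Haghpanah~\cite{ADH16} and, in terms of \emph{bank
accounts}, by Mirrokni et al.~\cite{MPTZ16,MPTZ19}. The simple $2$-approximation
of~\cite{ADH16} for one buyer is clairvoyant.

\paragraph{Non-clairvoyant mechanisms}
The mechanism of~\cite{MPTZ20} mixes three auctions with fixed weights: a
second-price auction that fills the buyers' accounts, an auction that spends the
balances, and Myerson's auction. We keep these three roles, and the idea of
making a buyer's expected utility in a period independent of her balance. Our
weights and prices, however, adapt to the distribution of the balance. Our lower
bound starts from the bank-account normal form of~\cite{MPTZ20}, which we
reprove in the version we need. Deng, Lahaie, and Mirrokni~\cite{DLM19} made
non-clairvoyant mechanisms robust to estimation errors. We know of no earlier
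improvement on the ratios $3$ and $5$ or on the lower bound of $2$.

\paragraph{Duality and caps}
Cai, Devanur, and Weinberg~\cite{CDW16} bound optimal revenue through flows of
Lagrangian multipliers. Liu and Psomas~\cite{LP18} extended their framework to
dynamic auctions, bounding one period by its Myerson revenue and all others by
their welfare. Our starting point is the \emph{master inequality} of
Giannakopoulos and Hahn~\cite[Proposition~3.1]{GH26}. For one static additive
buyer with independent values $X_j$ and arbitrary caps $c_j$, it reads
\begin{equation}\label{eq:GH}
 \rev(X)\le\sum_j\max\bigl\{\rev(X_j),\E[\min\{X_j,c_j\}]\bigr\}
 +\E\Bigl[\sum_j(X_j-c_j)_+-\max_j(X_j-c_j)_+\Bigr].
\end{equation}
We take two ideas from it. The first is to split each value at a freely chosen
cap and to route the dual flow according to the excess over the cap. The second
is that, because of the maximum in the first sum, a part of the welfare as large
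as the one-item revenue can be set aside at no cost. Using the highest competing
bid as a threshold goes back to Ronen~\cite{Ron01}, and is central
in~\cite{Yao15,CDW16}.

\subsection{Our Results and Techniques}

Let $\rho^*(n,T)$ be the best approximation ratio of non-clairvoyant mechanisms
for $n$ buyers and $T$ periods. Section~\ref{sec:model} gives the formal
definitions, and Table~\ref{tab:results} summarizes our bounds.

\begin{table}[t]
\centering
\caption{Bounds on $\rho^*(n,T)$. New results are in \textbf{bold}; the previous
bounds appear beneath them.}
\label{tab:results}
\begin{tabular}{lccc}
\toprule
 & Lower bound, $T\ge7$ & Lower bound, $T\ge42$ & Upper bound, all $T$\\
\midrule
One buyer & $\boldsymbol{>2}$ & $\mathbf{2.001}$ & $\mathbf{8/3}$\\
 & {\small $2$ \cite{MPTZ20}} & {\small $2$ \cite{MPTZ20}}
 & {\small $3$ \cite{MPTZ20}}\\
\addlinespace
Many buyers & $\boldsymbol{>2}$ & $\mathbf{2.001}$ & $\mathbf{8/3}$\\
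 & {\small $2$ \cite{MPTZ20}} & {\small $2$ \cite{MPTZ20}}
 & {\small $5$ \cite{MPTZ20}}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A dynamic master inequality}
The flow behind~\eqref{eq:GH} is sent to the item with the largest excess. A
dynamic buyer does not know which item this will be, so in
Section~\ref{sec:master} we release the flow gradually, along a nonnegative
supermartingale (Proposition~\ref{prop:master}). With many buyers, the natural
cap is the highest competing bid. The actual competing bids cannot be used,
because the benchmark is truthful only in expectation over them. We use an
independent copy instead, and show that the welfare below these random caps is
at most the revenue of a second-price auction (Lemma~\ref{lem:copy}).

\paragraph{The upper bound}
In Section~\ref{sec:upper} we construct the supermartingale from the balances of
our mechanism. This reduces the comparison with the optimum to one inequality
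per period, in which the whole future is represented by a single number. A
minimax argument gives a way of selling that satisfies the inequality for every
possible value of that number.

\begin{theorem}[Upper Bound]\label{th:upper}
For all $n$ and $T$, there is a strongly truthful non-clairvoyant mechanism
whose revenue on every instance $\boldsymbol F$ is at least
$\frac38\rev(\boldsymbol F)$. The mechanism does not need to know $T$.
\end{theorem}

\paragraph{The lower bound}
A $2$-approximation can be viewed as a seller who has two copies of every item
and must match the optimal revenue. In Section~\ref{sec:lower}, a first item
creates a large balance while leaving this seller only one unit of spare
revenue. Later items allow the seller to collect the balance at the expense of
monopoly revenue, on terms that improve with each item. A clairvoyant seller
waits for the last opportunity and pays once. A non-clairvoyant seller has to
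pay something each time, and five opportunities exhaust the spare unit.

\begin{theorem}[One Half Is Not Attainable]\label{th:lower}
For every $n\ge1$, we have $\rho^*(n,T)>2$ if $T\ge7$, and
$\rho^*(n,T)\ge2.001$ if $T\ge42$.
\end{theorem}

\section{Model and Notation}\label{sec:model}

We write $x\wedge y=\min\{x,y\}$ and $(x)_+=\max\{x,0\}$. A \emph{half-line}
with endpoint $p\ge0$ is a set $[p,\infty)$ or $(p,\infty)$; the empty set
counts as a half-line with endpoint $\infty$. Every nondecreasing
$f:\R_+\to[0,\rho]$ is a mixture of indicators of half-lines:
\begin{equation}\label{eq:layers}
 f(v)=\int_0^\rho\one\{f(v)>\xi\}\dd\xi .
\end{equation}
We will use the following standard fact several times.

\begin{lemma}\label{lem:cross}
Let $v\ge0$ be a random variable and let $\varphi\ge0$ be bounded and
nonincreasing. If $f(v)$ is integrable, $\E f(v)\le0$, and $\{f>0\}$ is a
half-line, then $\E[\varphi(v)f(v)]\le0$. In particular,
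$\E[\varphi(v)g(v)]\le\E\varphi(v)\,\E g(v)$ for integrable nondecreasing $g$.
\end{lemma}
\begin{proof}
We may assume that $\{f>0\}$ has a finite endpoint $p$. Then
$\varphi(v)f(v)\le\varphi(p)f(v)$ for all $v$, and we take expectations. For the
last statement, let $f=g-\E g(v)$.
\end{proof}

\subsection{Dynamic Mechanisms}

There are $n$ buyers and $T$ periods, with one item for sale in each period.
Buyer $i$ learns her value $v_{it}\sim F_{it}$ at the start of period $t$. All
values are independent, nonnegative, and have finite means. As
in~\cite{MPTZ16,MPTZ20}, the space of types and reports is $\R_+$. We call
$\boldsymbol F=(F_{it})$ an \emph{instance}.

A mechanism specifies allocations $x_{it}\ge0$, with $\sum_i x_{it}\le1$, and
payments $p_{it}\in\R$, as measurable functions of all reports up to period $t$.
An allocation can be read as a fraction of the item or as a probability. The
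total utility of buyer $i$ is $\sum_t(v_{it}x_{it}-p_{it})$. We only consider
mechanisms for which the expectations below are finite.

\paragraph{Truthful mechanisms}
Fix a buyer and drop her index. Given her first $t$ values $v_{\le t}$, and with
everybody reporting truthfully, let $V_t(v_{\le t})$ be her expected total
utility over all $T$ periods, and let $\bar x_t(v_{\le t})$ be her expected
allocation in period $t$. A mechanism is \emph{truthful} if, for every buyer,
\begin{align}
 V_t(v_{<t},v)&\ge V_t(v_{<t},v')+(v-v')\,\bar x_t(v_{<t},v')
 &&\text{for all }t,v_{<t},v,v',\tag{DIC}\label{eq:dic}\\
 \textstyle\sum_t(v_tx_t-p_t)&\ge0
 &&\text{at every profile of truthful reports.}\tag{IR}\label{eq:ir}
\end{align}
It is \emph{strongly truthful} if~\eqref{eq:dic} holds even when the entire
sequence of the other buyers' reports is fixed arbitrarily, and~\eqref{eq:ir}
holds for every initial segment of periods. The mechanisms that we construct are
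strongly truthful, and the ones whose revenue we bound from above need only be
truthful. Our theorems therefore also hold for every intermediate notion.

Let $\E_t$ denote expectation over the buyer's value $v_t$ alone. By the usual
envelope argument~\cite{Mye81}, in a truthful mechanism $\bar x_t(v_{<t},\cdot)$
is nondecreasing and
\begin{equation}\label{eq:envelope}
 V_t(v_{<t},v)=V_t(v_{<t},0)+u_t(v),\qquad\text{where}\quad
 u_t(v):=\int_0^v\bar x_t(v_{<t},y)\dd y .
\end{equation}
Moreover, $V_t\ge0$ and $V_{t-1}=\E_tV_t$.

\subsection{Non-Clairvoyance}

Let $\rev(\boldsymbol F)$ be the supremum of the expected revenue over all
truthful mechanisms for $\boldsymbol F$. A \emph{non-clairvoyant mechanism}
assigns a truthful mechanism to every instance, in such a way that the
allocation and payment rules of period $t$ depend only on the distributions of
periods $1,\dots,t$. It is a \emph{$\rho$-approximation} if it earns at least
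$\rev(\boldsymbol F)/\rho$ on every instance. We let $\rho^*(n,T)$ be the
infimum of the achievable $\rho$, where the mechanism may depend on $n$ and $T$.

\section{A Dynamic Master Inequality}\label{sec:master}

\subsection{Bounding Payments via Duality}

We first bound the payments of one fixed buyer.

\begin{definition}[Multipliers]\label{def:mult}
A \emph{multiplier process} is a sequence of bounded nonnegative functions
$\Lambda_t=\Lambda_t(v_{<t})$ of the buyer's own values such that
$\Lambda_1\le1$, $\Lambda_{T+1}=0$, and, for every $t\le T$, the function
$\Lambda_{t+1}$ is nonincreasing in $v_t$ and satisfies
$\E_t\Lambda_{t+1}\le\Lambda_t$.
\end{definition}

One can think of $\Lambda_t-\Lambda_{t+1}$ as the flow assigned to item $t$.
It may be negative for low values of $v_t$, so $\Lambda_t$ may exceed $1$. Our
analysis makes use of this freedom.

Given a half-line $A_t$ whose endpoint $c_t<\infty$ we call the \emph{cap},
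define for prices $p\in[c_t,\infty]$
\begin{equation}\label{eq:RI}
 R_t(p):=p\Pr[v_t\ge p,\ v_t\in A_t],\qquad I_t(p):=\E(v_t-p)_+,
\end{equation}
with $R_t(\infty)=I_t(\infty)=0$. These are the revenue and the buyer's expected
utility when the price $p$ is offered to the types in $A_t$.

\begin{proposition}[Dynamic Master Inequality]\label{prop:master}
For any such half-lines $A_1,\dots,A_T$ and any multiplier process, the buyer's
expected total payment in a truthful mechanism is at most
\begin{equation}\label{eq:master}
 \sum_t\E\bigl[v_t\bar x_t\one\{v_t\notin A_t\}\bigr]
 +\sum_t\E\Bigl[\sup_{p\in[c_t,\infty]}\Bigl\{R_t(p)
 +\E_t\bigl[(1-\Lambda_t+\Lambda_{t+1})(v_t-p)_+\bigr]\Bigr\}\Bigr].
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:envelope}, we have $V_t(v_{<t},0)=V_{t-1}-\E_tu_t$, and this
quantity is nonnegative. Hence
\[
 \E_t[\Lambda_{t+1}V_t]\le\Lambda_tV_t(v_{<t},0)+\E_t[\Lambda_{t+1}u_t]
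 =\Lambda_tV_{t-1}-\E_t[(\Lambda_t-\Lambda_{t+1})u_t].
\]
Taking expectations and summing over $t$ gives
$V_0\ge\Lambda_1V_0\ge\sum_t\E[(\Lambda_t-\Lambda_{t+1})u_t]$. The expected
payment is the expected welfare minus $V_0$, so it is at most
\begin{equation}\label{eq:lagrangian}
 \sum_t\E\bigl[v_t\bar x_t-(\Lambda_t-\Lambda_{t+1})u_t(v_t)\bigr].
\end{equation}

Fix $t$ and $v_{<t}$, and let $f(v)=\bar x_t(v_{<t},v)\one\{v\in A_t\}$.
Splitting at the cap gives $u_t(v)=u_t(v\wedge c_t)+\int_0^vf$. The first part
is nonnegative and nondecreasing, so Lemma~\ref{lem:cross} yields
$\E_t[(\Lambda_t-\Lambda_{t+1})u_t(v_t\wedge c_t)]\ge0$. Conditionally on
$v_{<t}$, the $t$-th term of~\eqref{eq:lagrangian} is therefore at most
\[
 \E_t\bigl[v_t\bar x_t\one\{v_t\notin A_t\}\bigr]
 +\E_t\Bigl[v_tf(v_t)-(\Lambda_t-\Lambda_{t+1})\int_0^{v_t}f\Bigr].
\]
The second expectation is linear in $f$. By~\eqref{eq:layers}, it suffices to
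bound it when $f$ is the indicator of a half-line contained in $A_t$. If this
half-line has endpoint $p$, then $\E_t[v_tf(v_t)]\le R_t(p)+I_t(p)$ and
$\int_0^vf=(v-p)_+$. This gives~\eqref{eq:master}.
\end{proof}

\subsection{Random Caps}

The \emph{leader} of a period is the buyer with the highest report, with ties
broken by a fixed order. Given the reports of the other buyers in period $t$,
let $A_{it}$ be the half-line of reports that make $i$ the leader. Its endpoint
$c_{it}$ is the highest competing report. If $n=1$, then $A_{it}=\R_+$ and
$c_{it}=0$. Let $\mathsf{SP}_t$ be the expected second-highest value in period
$t$, which is $0$ if $n=1$.

\begin{lemma}\label{lem:copy}
Let $A'_{it}$ be defined like $A_{it}$, but from an independent copy of the
other buyers' values. In every truthful mechanism,
\[
 \sum_i\E\bigl[v_{it}\,\bar x_{it}\one\{v_{it}\notin A'_{it}\}\bigr]
 \le\mathsf{SP}_t .
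\]
\end{lemma}
\begin{proof}
Drop the index $t$. For $y\ge0$, let $S=\{i:v_i>y\}$ and $q_i=\Pr[i\in S]$. It
suffices to prove
\begin{equation}\label{eq:layer-copy}
 \sum_i\E\bigl[\bar x_i\one\{v_i>y,\ v_i\notin A'_i\}\bigr]\le\Pr[|S|\ge2]
\end{equation}
and integrate over $y$. Let $\ell_i=\Pr[i\text{ is not the leader}\mid i\in S]$,
with $\ell_i=0$ if $q_i=0$. The expected allocation of $i$ given $v_i=v$ is
nondecreasing in $v$, whereas $\Pr[v\notin A'_i]$ is nonincreasing. We apply
Lemma~\ref{lem:cross} conditionally on $v_i>y$. The left-hand side
of~\eqref{eq:layer-copy} is then at most
\[
 \sum_i\ell_i\,\E[x_i\one\{i\in S\}]\le\E\Bigl[\max_{i\in S}\ell_i\Bigr],
\]
where we used $\sum_ix_i\le1$ and set $\max\emptyset=0$.

Number the buyers so that $\ell_1\ge\dots\ge\ell_n$, and let
$a_i=\prod_{j<i}(1-q_j)$. If $S$ is nonempty, it contains the leader. Since
$a_i$ is nonincreasing in $i$,
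\begin{align*}
 \E\Bigl[\max_{i\in S}\ell_i\Bigr]=\sum_ia_iq_i\ell_i
 &=\E\Bigl[\sum_{i\in S,\ i\text{ not the leader}}a_i\Bigr]
 \le\E\Bigl[\sum_{i\in S,\ i\ne\max S}a_i\Bigr]\\
 &=\sum_ia_iq_i\Pr[j\in S\text{ for some }j>i].
\end{align*}
The $i$-th term of the last sum is the probability that $\min S=i$ and
$|S|\ge2$. This proves~\eqref{eq:layer-copy}.
\end{proof}

\section{An \texorpdfstring{$8/3$}{8/3}-Approximation for Any Number of Buyers}
\label{sec:upper}

Throughout this section and Appendix~\ref{app:plans}, we set
\[
 \rho=\frac83,\qquad a=\frac76,\qquad
 L(h)=\min\Bigl\{\frac{11}{10},\frac1{1-h}\Bigr\}\quad\text{for }h\in[0,1],
\]
where $L(1)=11/10$.

\subsection{Selling in One Period}

Fix a buyer, a period, and a half-line $A$ with endpoint $c$. With $R$ and $I$
as in~\eqref{eq:RI}, let
\[
 s=R(c),\qquad m=I(c),\qquad\mu=s+m,\qquad r=\max_{p\in[c,\infty]}R(p).
\]
On the compact interval $[c,\infty]$, the function $I$ is continuous and $R$ is
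upper semicontinuous; at $\infty$ this follows from the finite mean. So $R$ has
a smallest maximizer $p^*$. Note that $R(p)+I(p)\le\E[v\one\{v\in A\}]=\mu$ for
all $p$.

A \emph{plan} is a pair $(\delta,\nu)$, where $\delta\in[0,1]$ and $\nu$ is a
measure on $[c,\infty]$ whose total mass satisfies $|\nu|\le\rho-a\delta$. It
divides a total weight of $\rho$ among three ways of selling. Here, offering a
price $p$ means that the buyer gets the item and pays $p$ if her report lies in
$A\cap[p,\infty)$.
\begin{enumerate}
\item With weight $a\delta$, offer the price $c$.
\item With weight $\rho-a\delta-|\nu|$, offer the price $p^*$.
\item With weight $\nu(\mathrm dp)$, either offer the price $p$, or
\emph{upgrade} the buyer. An upgraded buyer is offered the price $c$ and pays,
regardless of her report, a fee of $m-I(p)$.
\end{enumerate}
An upgrade does not change the buyer's expected utility. If upgrades happen with
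probability $\theta$, then the weighted revenue is
\begin{equation}\label{eq:Pi}
 \Pi=a\delta s+(\rho-a\delta-|\nu|)\,r
 +\int\bigl[(1-\theta)R(p)+\theta(\mu-I(p))\bigr]\,\nu(\mathrm dp).
\end{equation}
We define the \emph{capacity} $\kappa$ of the plan, and a function $g_\delta$,
by
\[
 \kappa=\frac1a\int(m-I(p))\,\nu(\mathrm dp),\qquad
 g_\delta(\lambda)=\sup_{p\in[c,\infty]}
 \bigl\{R(p)+I(p)-\lambda\,(I(p)\wedge\delta m)\bigr\}.
\]
The function $g_\delta$ is convex, and $g_\delta(0)=\mu$.

\begin{definition}[Safe and Consistent Plans]
Let $\theta\in[0,1]$ and let $(\delta,\nu)$ be a plan. The triple
$(\theta,\delta,\nu)$ is \emph{safe} if
\begin{equation}\label{eq:safe}
 \Pi\ \ge\ s+L(h)(\theta-h)\kappa+h\mu+(1-h)\,g_\delta(L(h))
 \qquad\text{for all }h\in[0,\theta].
\end{equation}
It is \emph{consistent} with a random variable $b\ge0$ if
$\theta\kappa=\E[b\wedge\kappa]$ and $\theta\ge\Pr[b>\kappa]$.
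\end{definition}

The right-hand side of~\eqref{eq:safe} will be this period's share of the dual
bound, and $h$ is the only quantity in it that depends on the future. The proof
of the next lemma is given in Appendix~\ref{app:plans}.

\begin{lemma}\label{lem:plans}
For every value distribution with finite mean, every nonempty half-line $A$, and
every random variable $b\ge0$, there is a safe triple that is consistent with
$b$.
\end{lemma}

\subsection{The Mechanism}

We treat each buyer separately. Her half-lines $A_t$ and caps $c_t$ are
determined by the actual reports of the other buyers, so only the leader can
receive the item and the mechanism is feasible. The buyer has a \emph{balance},
which starts at $b_1=0$. In period $t$ the mechanism proceeds as follows.
\begin{enumerate}
\item Hold the other buyers' reports fixed, and consider the distribution of
$b_t$ that results when this buyer's earlier reports are drawn from her value
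distributions. Choose a safe triple $(\theta_t,\delta_t,\nu_t)$ for $A_t$ that
is consistent with this distribution, and let $\kappa_t$ be its
capacity.\footnote{The choice can be made measurably. By induction on $t$,
safety and consistency define a Borel relation between the other buyers' reports
and the triples; in~\eqref{eq:safe} it suffices to consider rational multiples
of $\theta$. The sections of this relation are nonempty and compact
(Appendix~\ref{app:plans}), and every such relation has a Borel
selector~\cite[Theorem~18.18]{Kec95}.} This choice does not depend on the
buyer's own reports.
\item Execute the plan, using its weights divided by $\rho$ as probabilities.
Upgrade with probability $(b_t\wedge\kappa_t)/\kappa_t$, where $b_t$ is the
actual balance. If $\kappa_t=0$, upgrade with probability $\theta_t$.
\item Given her report $v_t$, set
\begin{equation}\label{eq:balance}
 b_{t+1}=(b_t-\kappa_t)_++d_t,\qquad\text{where}\quad d_t=\delta_t(v_t-c_t)_+ .
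\end{equation}
\end{enumerate}
No step uses $T$ or the distributions of later periods.

\begin{lemma}\label{lem:truthful}
The mechanism is strongly truthful. For every fixed sequence of the other
buyers' reports, the buyer's expected payment in period $t$ is $\Pi_t/\rho$,
with $\Pi_t$ given by~\eqref{eq:Pi}.
\end{lemma}
\begin{proof}
Fix the other buyers' reports; this fixes all the plans. Within a period, the
buyer faces a mixture of posted prices and a fee that does not depend on her
current report. Hence truth-telling maximizes her current utility. The
expectation of that utility over $v_t$ is
\[
 \frac1\rho\Bigl[a\delta_tm_t+(\rho-a\delta_t-|\nu_t|)I_t(p_t^*)
 +\int I_t\dd\nu_t\Bigr]
\]
for every value of $b_t$. So her report does not affect her expected utility in
later periods, and~\eqref{eq:dic} follows.

The fees of period $t$ amount to $\frac a\rho(b_t\wedge\kappa_t)$, and the first
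way of selling gives her utility $\frac a\rho d_t$. Her utility in the period is
thus at least $\frac a\rho(b_{t+1}-b_t)$, and her utility over the first $t$
periods is at least $\frac a\rho b_{t+1}\ge0$. Finally, the upgrade probability
is independent of $v_t$ and, by consistency, has mean $\theta_t$. This gives the
expected payment.
\end{proof}

\subsection{The Dual Certificate}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\mathcal M$ be any truthful mechanism for $\boldsymbol F$, with interim
allocations $\bar x_{it}$. Fix a buyer and a sequence $\boldsymbol w$ of reports
of the other buyers. In \emph{our} mechanism, $\boldsymbol w$ determines the
half-lines and the plans, and the balances become functions of the buyer's own
values. We use them to build a multiplier process, to which we then apply
Proposition~\ref{prop:master} for $\mathcal M$. Until the last step,
$\boldsymbol w$ is a constant.

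\paragraph{The multipliers}
We define nonincreasing functions $\lambda_t:\R_+\to[0,11/10]$ with
$\E\lambda_t(b_t)\le1$ by backward induction, starting from $\lambda_{T+1}=0$.
Given $\lambda_{t+1}$, let
\[
 \psi_t(b)=\E_t\,\lambda_{t+1}\bigl((b-\kappa_t)_++d_t\bigr).
\]
This function is nonincreasing, is constant on $[0,\kappa_t]$, and satisfies
$\E\psi_t(b_t)\le1$. Set
\[
 \lambda_t(b)=\begin{cases}L_t,&b\le\kappa_t,\\
 \psi_t(b),&b>\kappa_t,\end{cases}
\]
where $L_t$ is the largest number in $[\psi_t(0),11/10]$ for which
$\E\lambda_t(b_t)\le1$. Then $\Lambda_t=\lambda_t(b_t)$ is a multiplier process,
and $\E_t\Lambda_{t+1}=\Lambda_t$ whenever $b_t>\kappa_t$.

By maximality, $L_t=11/10$ or $\E\Lambda_t=1$; in particular, $L_t>0$. Define
$h_t$ by $\E\Lambda_t=(1-h_t)L_t$. In both cases we get $L_t=L(h_t)$. Since
$L_t\one\{b_t\le\kappa_t\}\le\Lambda_t\le L_t$, consistency gives
\begin{equation}\label{eq:h}
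 0\le h_t\le\Pr[b_t>\kappa_t]\le\theta_t .
\end{equation}
The difference $L_t-\Lambda_t$ vanishes unless $b_t>\kappa_t$, so
\begin{equation}\label{eq:charge}
 \E[\Lambda_t(b_t\wedge\kappa_t)]
 =L_t\,\E[b_t\wedge\kappa_t]-\kappa_t\,\E[L_t-\Lambda_t]
 =L(h_t)(\theta_t-h_t)\kappa_t .
\end{equation}

\paragraph{Deposits and withdrawals}
By~\eqref{eq:balance}, and because $\E_t\Lambda_{t+1}=\Lambda_t$ when
$b_t>\kappa_t$,
\[
 \E[\Lambda_{t+1}b_{t+1}]
 =\E[\Lambda_tb_t]-\E[\Lambda_t(b_t\wedge\kappa_t)]+\E[\Lambda_{t+1}d_t].
\]
As $b_1=0$ and $\Lambda_{T+1}=0$, summing over $t$ yields
\begin{equation}\label{eq:conservation}
 \sum_t\E[\Lambda_{t+1}d_t]=\sum_t\E[\Lambda_t(b_t\wedge\kappa_t)].
\end{equation}

\paragraph{The terms above the caps}
For $p\ge c_t$, let $k=(I_t(p)-\delta_tm_t)_+$. As a function of $v_t$, the
quantity $(v_t-p)_+-d_t-k$ has nonpositive mean, is nonpositive up to $p$, and
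is nondecreasing from $p$ on. Lemma~\ref{lem:cross} gives
\[
 \E_t[\Lambda_{t+1}(v_t-p)_+]\le\E_t[\Lambda_{t+1}d_t]+\Lambda_tk .
\]
Since $I_t(p)-k=I_t(p)\wedge\delta_tm_t$, the supremum in~\eqref{eq:master} is
at most $\E_t[\Lambda_{t+1}d_t]+g_{\delta_t}(\Lambda_t)$. Convexity of
$g_{\delta_t}$ on $[0,L_t]$ gives
\[
 \E\,g_{\delta_t}(\Lambda_t)\le h_t\mu_t+(1-h_t)\,g_{\delta_t}(L(h_t)).
\]
By~\eqref{eq:conservation} and~\eqref{eq:charge}, the second sum
in~\eqref{eq:master} is therefore at most
\[
 \sum_t\Bigl[L(h_t)(\theta_t-h_t)\kappa_t+h_t\mu_t
 +(1-h_t)\,g_{\delta_t}(L(h_t))\Bigr]\le\sum_t(\Pi_t-s_t),
\]
where the inequality follows from~\eqref{eq:h} and safety.

\paragraph{Averaging over the caps}
We have shown that, for every $\boldsymbol w$, the expected payment of buyer $i$
in $\mathcal M$ is at most
\[
 \sum_t\E\bigl[v_{it}\bar x_{it}\one\{v_{it}\notin A_{it}(\boldsymbol w)\}\bigr]
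 +\sum_t\bigl(\Pi_{it}(\boldsymbol w)-s_{it}(\boldsymbol w)\bigr).
\]
Neither this payment nor $\bar x_{it}$ depends on $\boldsymbol w$. Now draw
$\boldsymbol w$ from the other buyers' value distributions, take expectations,
and sum over $i$. By Lemma~\ref{lem:copy}, the first terms add up to at most
$\sum_t\mathsf{SP}_t$. On the other hand, $\E s_{it}$ is the expected payment of
$i$ in a second-price auction, so $\sum_i\E s_{it}=\mathsf{SP}_t$. The revenue
of $\mathcal M$ is thus at most $\sum_{i,t}\E\Pi_{it}$. By
Lemma~\ref{lem:truthful}, this is $8/3$ times the revenue of our mechanism.
\end{proof}

\section{A Lower Bound Beyond \texorpdfstring{$2$}{2}}\label{sec:lower}

It is enough to prove Theorem~\ref{th:lower} for one buyer, since further buyers
whose values are always zero cannot contribute positive revenue
by~\eqref{eq:ir}. In this section we number the periods from $0$. A sequence of
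fewer than $T$ distributions stands for the instance obtained by appending items
whose value is always zero.

Suppose that there is a non-clairvoyant $\rho$-approximation with
$\rho=2+\eta\le3$. We multiply its allocations and payments by $\rho$. The
\emph{scaled} mechanism has allocations $x_j\in[0,\rho]$,
satisfies~\eqref{eq:dic} and~\eqref{eq:ir}, and earns at least
$\rev(\boldsymbol F)$ on every instance.

\subsection{Preliminaries and the Hard Distributions}

Let $u_j$ be as in~\eqref{eq:envelope} for the scaled mechanism. In this section
we write $I_j=\E_ju_j(v_j)$ and $R_j=\E_j[v_jx_j]-I_j$, which are functions of
$v_{<j}$. By~\eqref{eq:layers}, they are the buyer's expected utility and the
revenue under a mixture of posted prices of total weight $\rho$. The following
version of the normal form of~\cite{MPTZ20} is proved in
Appendix~\ref{app:normal}.

\begin{lemma}\label{lem:normal}
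There are real-valued \emph{fees} $\sigma_j(v_{<j})$, determined by the
distributions $F_0,\dots,F_j$, such that for every $k$:
\begin{enumerate}
\item[(a)] $I_k-\sigma_k$ does not depend on $v_{<k}$;
\item[(b)] $\sum_{j\le k}\sigma_j\le
\min\bigl\{\sum_{j<k}u_j(v_j),\ \sum_{j\le k}I_j\bigr\}$ for all values;
\item[(c)] the revenue on $(F_0,\dots,F_k)$ is $\sum_{j\le k}\E[R_j+\sigma_j]$.
\end{enumerate}
\end{lemma}

Fix an integer $N\ge1$ with $N+2\le T$ and reals $\mu,q>1$, and let $\pi=1/\mu$.
The construction has one more parameter $\eps>0$. All asymptotic notation refers
to $\eps\to0$ with the other parameters fixed. Let
\[
 B=\eps^{-1},\qquad H=\eps^{-2},\qquad M_k=Hq^{k-N},\qquad
 e_k=(M_k/H)^\pi=q^{-(N-k)/\mu}.
\]
We describe each distribution by $\Pr[v\ge y]$ for $y>0$; this probability is
zero beyond the stated ranges.

\paragraph{The seed}
The distribution $F_0$ has $\Pr[v\ge y]=\min\{1,y^{\pi-1}H^{-\pi}\}$ for
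$y\le H$. The price $H$ earns $1$. The minimum equals $1$ only for
$y\le H^{-\pi/(1-\pi)}$, so integration gives
\[
 \E v_0=\mu-o(1),\qquad\E[v_0\wedge M_k]=\mu e_k-o(1).
\]

\paragraph{The decoys}
Let $Z_N=\eps^{-3}$ and, for $k=N,\dots,1$, let $Y_k=Z_ke^{B/\eps-1}$,
$P_k=Y_k/\eps$, and $Z_{k-1}=Y_k$. For $k=1,\dots,N$, the distribution $F_k$ has
\[
 \Pr[v\ge y]=\begin{cases}
 \eps/\max\{y,Z_k\},&y\le Y_k,\\
 1/P_k,&Y_k<y\le P_k,\\
 \eps/y,&P_k<y\le P_ke^{M_k/\eps}.\end{cases}
\]
The three ranges contribute $B$, at most $1$, and $M_k$ to the mean,
respectively. The price $P_k$ earns $1$, and prices in the first and third
ranges earn at most $\eps$.

\paragraph{The sinks}
For $X\ge1$, the distribution $G_X$ has $\Pr[v\ge y]=\eps/\max\{y,1\}$ for
$y\le e^{X/\eps-1}$. Its mean is $X$, and every price earns at most $\eps$.

\begin{lemma}\label{lem:witness}
For $k=1,\dots,N$,
\begin{align}
 \rev(F_0)&\ge1,\label{eq:O1}\\
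 \rev(F_0,\dots,F_k,G_{Y_k})&\ge B,\label{eq:O2}\\
 \rev(F_0,\dots,F_k)&\ge\mu e_k+k-1-o(1),\label{eq:O3}\\
 \rev(F_0,\dots,F_N,G_H)&\ge\mu+N-o(1).\label{eq:O4}
\end{align}
\end{lemma}
\begin{proof}
The price $H$ gives~\eqref{eq:O1}. For the other bounds, let $X$ be the mean of
the last listed item, and give some earlier item $j$ away for free. In the last
listed period, ignore the current report, charge $v_j\wedge X$, and allocate
with probability $(v_j\wedge X)/X$. Sell all remaining decoys at their prices
$P_i$. The last listed period gives expected utility zero after any history, and
its charge is at most $v_j$, so the mechanism is truthful. Take $j=k$
for~\eqref{eq:O2}, and $j=0$ for~\eqref{eq:O3} and~\eqref{eq:O4}.
\end{proof}

\subsection{Constraints on a Non-Clairvoyant Seller}

In the next proposition, $\gamma_k$ is the amount of decoy $k$ that the seller
withholds in order to collect fees.

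\begin{proposition}\label{prop:constraints}
Let $\Delta=(\mu+N)\eta$. There are $\gamma_1,\dots,\gamma_N\ge0$ such that
$\Gamma_k=\sum_{j=1}^k\gamma_j$ and $z_k=\sum_{j=1}^k\gamma_jq^{j-k}$ satisfy
\begin{equation}\label{eq:budget}
 \Gamma_N\le1+\Delta
\end{equation}
and, for every $k$ and every $\zeta\in[z_k,1]$ with $(\mu-1)e_k\zeta^\pi\ge1$,
\begin{equation}\label{eq:keepup}
 \Gamma_k+\mu e_k(1-\zeta^\pi)\le2+\Delta .
\end{equation}
\end{proposition}
\begin{proof}
By non-clairvoyance, the functions $x_j,u_j,I_j,R_j,\sigma_j$ for the seed and
the decoys are the same on all the instances of Lemma~\ref{lem:witness} in which
these items occur. No price earns more than $1$ on any item, so $0\le R_j\le3$.
For a sink, $R_j\le3\eps$.

\paragraph{Step 1: the seed}
Lemma~\ref{lem:normal}(b) gives $\sigma_0\le0$, so~\eqref{eq:O1} forces
$R_0\ge1$. A price $p\le H$ earns at most $(p/H)^\pi$ and leaves the buyer an
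expected utility of at most $\mu(1-(p/H)^\pi)$. Hence $R_0+\pi I_0\le\rho$. With
$\alpha=I_0/\E v_0\in[0,\rho]$, we obtain
\begin{equation}\label{eq:seed}
 R_0\ge1,\qquad R_0+\alpha\le2+\eta+o(1).
\end{equation}
The function $f(v)=u_0(v)-\alpha v$ is convex, vanishes at $0$, and has mean
zero, so Lemma~\ref{lem:cross} applies to it. For every $S\ge0$, concavity gives
$u_0(v)\wedge S\le(\alpha v)\wedge S+\one\{\alpha v<S\}f(v)$. Therefore
\begin{equation}\label{eq:seedcap}
 \E[u_0\wedge S]\le\E[(\alpha v_0)\wedge S]\le\mu\,\alpha^{1-\pi}(S/H)^\pi .
\end{equation}

\paragraph{Step 2: one copy of each decoy is sold cheaply}
Let $\beta_k=\E\,x_k(v_{<k},Y_k)$, and consider the instance in~\eqref{eq:O2}.
The seed and the decoys have total mean $O(\eps^{-2})$, which is at most $Y_k$
for small $\eps$. By Lemma~\ref{lem:normal}(b), the sum of all fees is at most
$6Y_k\wedge\sum_{j\le k}u_j$, and hence at most
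\[
 u_0+x_k(v_{<k},Y_k)\,(v_k\wedge Y_k)+6Y_k\one\{v_k>Y_k\}
 +6Y_k\sum_{1\le j<k}\one\{v_j>0\}.
\]
We have $\Pr[v_k>Y_k]=\eps/Y_k$, and $\Pr[v_j>0]=\eps/Z_j\le\eps/Y_k$ for
$1\le j<k$. So the revenue is at most $\beta_kB+O(1)$. Comparing
with~\eqref{eq:O2} gives $\beta_k\ge1-o(1)$.

Now define $\gamma_k=\rho-\E\,x_k(v_{<k},P_k)\in[0,3]$. In the
decomposition~\eqref{eq:layers} of $x_k$, the half-lines that contain $P_k$ but
not $Y_k$ have total weight $x_k(v_{<k},P_k)-x_k(v_{<k},Y_k)$. Each of them
earns at most $1$, and every other half-line earns at most $\eps$. Thus
\begin{equation}\label{eq:decoyrev}
 \E R_k\le\rho-\gamma_k-\beta_k+3\eps\le1+\eta-\gamma_k+o(1).
\end{equation}

\paragraph{Step 3: fees are limited by the amounts withheld}
On the instances in~\eqref{eq:O3} and~\eqref{eq:O4}, Lemma~\ref{lem:normal}(b)
bounds the sum of all fees by $O(\eps^{-2})$. It also bounds this sum by $u_0$,
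unless some decoy has a positive value, which has probability $O(\eps^4)$.
Consequently, on these instances,
\begin{equation}\label{eq:fees}
 \E\Bigl[\sum_j\sigma_j\Bigr]\le\E[u_0\wedge S]+o(1)
 \quad\text{for every constant $S\in[0,\infty]$ with }
 \sum_j\sigma_j\le S\text{ pointwise}.
\end{equation}
In particular, $\sum_{j\le k}\E\sigma_j\le O(1)$. The revenue on
$(F_0,\dots,F_{k-1})$ is nonnegative, so $\sum_{j<k}\E\sigma_j\ge-3k$. It
follows that $\E\sigma_k\le O(1)$.

Next, $I_k=\int_0^\infty x_k(v_{<k},y)\Pr[v_k\ge y]\dd y$. Hence
$I_k\le\rho(B+1+M_k)$ pointwise and, by monotonicity of $x_k$,
$\E I_k\ge(\rho-\gamma_k)M_k$. Lemma~\ref{lem:normal}(a) now gives, uniformly
over all values,
\[
 \sigma_k=\E\sigma_k+I_k-\E I_k\le\gamma_kM_k+O(B).
\]
As $\sigma_0\le0$ and $B=o(M_k)$, we conclude that
\begin{equation}\label{eq:feecap}
 \sum_{j\le k}\sigma_j\le(z_k+o(1))M_k .
\end{equation}

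\paragraph{Step 4: comparison with the optimum}
Let $\eps\to0$ along a sequence on which $R_0,\alpha,\gamma_1,\dots,\gamma_N$
converge, and keep the same names for the limits. We bound the revenue in
Lemma~\ref{lem:normal}(c) using~\eqref{eq:decoyrev} and~\eqref{eq:fees}. For the
instance in~\eqref{eq:O4} we take $S=\infty$. For the one in~\eqref{eq:O3} we
take $S$ from~\eqref{eq:feecap} and apply~\eqref{eq:seedcap}. This gives
\begin{align}
 R_0+\mu\alpha+N(1+\eta)-\Gamma_N&\ge\mu+N,\label{eq:lim1}\\
 R_0+\mu e_kz_k^\pi\alpha^{1-\pi}+k(1+\eta)-\Gamma_k&\ge\mu e_k+k-1.
 \label{eq:lim2}
\end{align}
By~\eqref{eq:seed}, we have $R_0+C\alpha\le1+C(1+\eta)$ for every $C\ge1$. With
$C=\mu$, inequality~\eqref{eq:lim1} yields~\eqref{eq:budget}.

For~\eqref{eq:keepup}, let $W=\mu e_k\zeta^\pi\le\mu$. By assumption,
$(1-\pi)W\ge1$. Since $z_k\le\zeta$ and $\alpha^{1-\pi}\le(1-\pi)\alpha+\pi$,
\[
 R_0+\mu e_kz_k^\pi\alpha^{1-\pi}\le R_0+(1-\pi)W\alpha+\pi W\le1+W+\mu\eta .
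\]
Substituting this into~\eqref{eq:lim2} proves~\eqref{eq:keepup}.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
First let $T\ge42$, and suppose that there is a $2.001$-approximation. We apply
Proposition~\ref{prop:constraints} with $N=40$, $\mu=160$, and $q=2$, so that
$\Delta=0.2$ and $e_k\ge2^{-1/4}>0.84$. The choice $\zeta=1/16$ satisfies
$(\mu-1)e_k\zeta^\pi\ge1$, and
\[
 \mu e_k(1-\zeta^\pi)>0.84\cdot160\,(1-2^{-1/40})>0.84\cdot2.7>2.2 .
\]
So~\eqref{eq:keepup} fails for this $\zeta$, which means that $z_k>1/16$ for
every $k$. Since $\gamma_k=z_k-z_{k-1}/2$, with $z_0=0$, we get
\[
 \Gamma_N=z_N+\frac12\sum_{k=1}^{N-1}z_k>\frac{41}{32}>1.2 .
\]
This contradicts~\eqref{eq:budget}.

Now let $T\ge7$, and suppose that there is a $(2+\eta)$-approximation for every
$\eta>0$. We apply the proposition with $N=5$, $q=\mu$, and $\eta=\mu^{-2}$, and
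let $\mu\to\infty$ along a sequence on which all the $\gamma_k$ converge. Then
$\Delta\to0$, $e_k\to1$, $z_k-\gamma_k\to0$, and
$\mu(1-\zeta^{1/\mu})\to\ln(1/\zeta)$. The limits therefore satisfy
$\Gamma_5\le1$, and $\Gamma_k+\ln(1/\zeta)\le2$ for all
$\zeta\in(\gamma_k,1]$. It follows that $\gamma_k\ge e^{\Gamma_k-2}$, that is,
\[
 \Gamma_{k-1}\le\Gamma_k-e^{\Gamma_k-2}\qquad\text{for }k=1,\dots,5 .
\]
The right-hand side is increasing in $\Gamma_k$ on $[0,1]$. Starting from
$\Gamma_5\le1$, we obtain in turn $\Gamma_4\le0.64$, $\Gamma_3\le0.39$,
$\Gamma_2\le0.2$, $\Gamma_1\le0.04$, and $\Gamma_0<0$. But $\Gamma_0=0$.
\end{proof}

\section{Conclusion}

We showed that the guarantee of one half does not extend from two periods to
long horizons, and that a capped duality bound yields a guarantee of $3/8$ for
any number of buyers. We have not determined the exact ratio, which for
$T\ge42$ now lies in $[2.001,\,8/3]$. We chose the constants in both proofs so
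that they can be checked by hand, and we do not expect either to be tight.

Three further questions remain. We do not know whether the ratio is $2$ for
$3\le T\le6$. Both of our bounds are independent of $n$, so it is open whether
additional buyers make forecasts more valuable. Finally, our plans come from a
fixed point that involves the distribution of the balance, and we have not
studied how efficiently they can be computed.

\appendix

\section{Proof of Lemma~\ref{lem:plans}: Safe and Consistent Plans}
\label{app:plans}

We first prove an elementary inequality. We then use it to find a safe plan for
each $\theta$, and finally obtain consistency from a fixed point.

\subsection{A Technical Claim}

Let $\theta\in(0,1]$, and let $h$ be a finitely supported random variable in
$[0,\theta]$. Define the random variables
\[
 \ell=L(h)-1,\qquad y=1-L(h)(1-h/\theta).
\]
Since $L(h)(1-h)\le1$, we have $y\in[0,1]$ and $(1-h)\ell\le h$. Define the
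constants
\begin{equation}\label{eq:constants}
 \bar y=\E y,\qquad K=\frac7{1+6\bar y}\in[1,7],\qquad
 D=K\,\frac{1-\theta}\theta,\qquad M=K+D,\qquad\tau=\frac5{8M}.
\end{equation}
Note that $\theta=K/M$ and $K\bar y=(7-K)/6$.

\begin{claim}\label{cl:numeric}
For $z\in[0,1]$, let $J_z=h(1-z+D+Kz)+(1-h)(1-\ell D)_+$. Then
\begin{equation}\label{eq:numeric}
 \E J_z\le\frac53-\frac z6+\frac76\bigl(2\tau z-\tau^2(D+Kz)\bigr).
\end{equation}
\end{claim}
\begin{proof}
Both sides are affine in $z$, so it suffices to consider $z=1$ and $z=0$.

\paragraph{The case $z=1$}
We first show that, for every $h\in[0,\theta]$,
\begin{equation}\label{eq:J1}
 J_1\le1+y(K-1)+(1-y)\frac{K-1}{11}\Bigl(1-\frac DK\Bigr)_+
 +y\,\frac DM\Bigl(1-\frac D{10}\Bigr)_+ .
\end{equation}
Let $d=D/K$. If $h\le1/11$, then $\ell=h/(1-h)$, $y=\ell d$, and
$J_1=\max\{hM,\,1+h(K-1)\}$. The first entry of the maximum satisfies
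\[
 hM=yK+(1-y)hK\le1+y(K-1),
\]
because $hK\le7/11$. For the second entry, we use
\[
 h-y=h(1-y)(1-d)-\frac{h^2d^2}{1-h}\le\frac{(1-y)(1-d)_+}{11}.
\]
This proves~\eqref{eq:J1} for $h\le1/11$. If $\theta>1/11$, then both sides
of~\eqref{eq:J1} are affine in $h$ on $[1/11,\theta]$. At $h=\theta$ we have
$y=1$, and both sides equal $K+\frac DM(1-D/10)_+$. So~\eqref{eq:J1} holds
throughout.

Now let
\[
 S=\frac12-\bar y(K-1)=\frac{K^2-5K+7}{6K}>0,\qquad
 P=(1-\bar y)\frac{K-1}{11}=\frac{7(K-1)^2}{66K}.
\]
Taking expectations in~\eqref{eq:J1} gives
\begin{equation}\label{eq:EJ1}
 \E J_1\le\frac32-S+P\Bigl(1-\frac DK\Bigr)_+
 +\bar y\,\frac DM\Bigl(1-\frac D{10}\Bigr)_+ .
\end{equation}
The right-hand side of~\eqref{eq:numeric} equals $\frac32+\frac{385}{384M}$, so
it is enough to prove $\E J_1\le\frac32+\frac1M$. If $D>10$,
then~\eqref{eq:EJ1} gives $\E J_1\le3/2$. For $D\le10$ we multiply by $M$, and
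use $M(1-D/K)_+\le K\one\{D<K\}$ and $\bar y-S=(4-K)/6$. It remains to show that
\begin{equation}\label{eq:poly}
 PK\one\{D<K\}-SK+\frac{4-K}6\,D-\frac{\bar y}{10}\,D^2\le1 .
\end{equation}
If $D\ge K$ and $K\ge4$, the left-hand side is negative. If $D\ge K$ and $K<4$,
we drop $-SK$ and maximize over $D$. Since $(4-K)/(7-K)\le1/2$, this gives the
bound
\[
 \frac5{12}\cdot\frac{K(4-K)^2}{7-K}\le\frac5{24}K(4-K)\le\frac56 .
\]
If $D<K$, then $66$ times the left-hand side of~\eqref{eq:poly} is at most
\begin{multline*}
 7(K-1)^2-11(K^2-5K+7)+11K(4-K)_+\\
 =\max\{-4K^2+41K-70,\ -15K^2+85K-70\}.
\end{multline*}
The two quadratics are bounded by $36$ and $51$, respectively. This
proves~\eqref{eq:poly}.

\paragraph{The case $z=0$}
As $D/M^2\le1/(4K)\le1/4$, the right-hand side of~\eqref{eq:numeric} is at least
$\frac53-\frac{175}{1536}>1.55$. If $D>10$, then $\E J_0\le\E J_1\le3/2$. If
$D\le10$, then $\ell D\le1$ and
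\[
 J_0-1=D\bigl(h-(1-h)\ell\bigr).
\]
This expression vanishes for $h\le1/11$. If $\theta>1/11$, then both it and $y$
are affine on $[1/11,\theta]$. At $h=\theta$, where $y=1$, it equals
\[
 K\Bigl(1.2-1.1\,\theta-\frac{0.1}\theta\Bigr)
 \le K\bigl(1.2-2\sqrt{0.11}\bigr)<0.54\,K .
\]
Hence $J_0\le1+0.54\,Ky$ for all $h$, and $\E J_0\le1+0.54\,K\bar y\le1.54$.
\end{proof}

\subsection{Safety}

We show that for every $\theta\in[0,1]$ some plan is safe. For $\theta=0$, take
$\delta=1$ and $\nu=0$. Then $g_1(1)=r$ and $\Pi=as+(\rho-a)r\ge s+r$, as
required.

Let $\theta>0$, and let $\Phi(\delta,\nu;h)$ be the left-hand side
of~\eqref{eq:safe} minus its right-hand side. With the weak topology on
measures, the plans form a compact convex set. On this set $\Phi(\cdot\,;h)$ is
upper semicontinuous. It is also concave, because $\Pi$ and $\kappa$ are affine
and $g_\delta(\lambda)$ is convex in $\delta$ for $\lambda\ge0$. Fan's minimax
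theorem~\cite{Fan53} allows us to exchange a maximum over a compact convex set
with an infimum over a convex set, if the objective is concave and upper
semicontinuous in the first argument and affine in the second. It is therefore
enough to find, for each finitely supported random $h\in[0,\theta]$, a plan with
$\E\,\Phi(\delta,\nu;h)\ge0$.

Fix such an $h$, and use the notation of~\eqref{eq:constants}. We have
$\E[L(h)(\theta-h)]=\theta(1-\bar y)$ and $1-(1-\bar y)/a=1/K$. Hence
\begin{equation}\label{eq:net}
 \Pi-\E[L(h)(\theta-h)]\,\kappa
 =a\delta s+(\rho-a\delta-|\nu|)\,r+\int\widetilde R\dd\nu,
\end{equation}
where
\[
 \widetilde R(p)=(1-\theta)R(p)+\theta s+\frac\theta K\,(m-I(p)).
\]
Let $G=\max\{r,\max_p\widetilde R(p)\}$, so that $s\le r\le G\le\mu$. If $G=0$,
then no price earns anything, so $\mu=0$ and $\Phi=0$. Otherwise we rescale all
values so that $G=1$. Let $z=1-s$, and note that $0\le z\le\min\{1,m\}$.

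\paragraph{The plan}
Choose $\delta\in[0,1]$ with $\delta m=m-z$, that is, $\mu-\delta m=G$. This is
our analogue of the caps in~\cite{GH26}: the part of the welfare that is not
deposited equals the best one-period revenue. Put all the remaining weight
$\rho-a\delta$ on an option that attains $G$. Thus $\nu=0$ if $G=r$, and
otherwise $\nu$ is a point mass at a maximizer of $\widetilde R$.

Multiplying the inequality $\widetilde R(p)\le1$ by $K/\theta=M$ gives
\begin{equation}\label{eq:curve}
 DR(p)+m-I(p)\le\bar m:=D+Kz\qquad\text{for all }p\in[c,\infty].
\end{equation}
Taking $p=\infty$ shows that $m\le\bar m$. Also,
$(1-\delta)z=(1-\delta)^2m\ge2\tau z-\tau^2m$. So for our plan the
quantity~\eqref{eq:net}, minus $s$, equals
\begin{equation}\label{eq:netbound}
 \rho-a\delta z-(1-z)=\frac53-\frac z6+\frac76(1-\delta)z
 \ge\frac53-\frac z6+\frac76\bigl(2\tau z-\tau^2\bar m\bigr).
\end{equation}

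\paragraph{The dual terms}
We claim that
\begin{equation}\label{eq:gbound}
 g_\delta(1+\ell)\le(1-\ell D)_++\ell(\bar m-m).
\end{equation}
Consider a price $p$ in the definition of $g_\delta$. If $I(p)\le\delta m$, then
by~\eqref{eq:curve} its value is
\[
 R(p)-\ell I(p)\le R(p)(1-\ell D)+\ell(\bar m-m),
\]
and $0\le R(p)\le1$. If $I(p)>\delta m$, its value is at most
\[
 \mu-(1+\ell)\delta m=1-\ell(m-z)\le1-\ell D+\ell(\bar m-m),
\]
because $\bar m-z\ge D$. This proves~\eqref{eq:gbound}. Since
$(1-h)\ell\le h$ and $m\le\bar m$, it follows that
\[
 h\mu+(1-h)\,g_\delta(L(h))\le h(s+\bar m)+(1-h)(1-\ell D)_+=J_z .
\]
Together with~\eqref{eq:netbound} and Claim~\ref{cl:numeric}, this gives
$\E\,\Phi(\delta,\nu;h)\ge0$.

\subsection{Consistency}

Write $h=\theta x$ with $x\in[0,1]$. For each fixed $x$, the slack
in~\eqref{eq:safe} is upper semicontinuous in $(\theta,\delta,\nu)$, so the safe
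triples form a compact set. Let $\mathcal K(\theta)\subseteq[0,\rho m/a]$ be the
set of capacities of the plans that are safe for $\theta$. These plans form a
nonempty convex set, and $\kappa$ is continuous and linear in $\nu$. Hence
$\mathcal K$ has a closed graph, and its values are nonempty intervals.

Let $\Theta(\kappa)=\{\E[b\wedge\kappa]/\kappa\}$ for $\kappa>0$, and let
$\Theta(0)=[\Pr[b>0],1]$. This correspondence also has a closed graph, since
$\E[b\wedge\kappa]/\kappa$ is continuous and tends to $\Pr[b>0]$ as
$\kappa\to0$. By Kakutani's theorem~\cite{Kak41}, the correspondence
$(\theta,\kappa)\mapsto\Theta(\kappa)\times\mathcal K(\theta)$ has a fixed point
in $[0,1]\times[0,\rho m/a]$. At this point there is a safe plan of capacity
$\kappa$, and $\theta\in\Theta(\kappa)$ implies that the triple is consistent
with $b$. This completes the proof of Lemma~\ref{lem:plans}.\qed

\section{Proof of Lemma~\ref{lem:normal}: The Normal Form}\label{app:normal}

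Let $Q_k(v_{\le k})\ge0$ be the buyer's total utility on the instance
$(F_0,\dots,F_k)$, when her values are $v_{\le k}$ followed by zeros and she
reports truthfully. On that instance $V_k=Q_k$. Set $Q_{-1}=0$, and define
\[
 \sigma_k(v_{<k})=Q_{k-1}(v_{<k})-Q_k(v_{<k},0).
\]
By~\eqref{eq:envelope}, we have $Q_k=Q_{k-1}-\sigma_k+u_k(v_k)$, and hence
\begin{equation}\label{eq:Q}
 Q_k=\sum_{j\le k}\bigl(u_j(v_j)-\sigma_j\bigr).
\end{equation}

Part (a) is trivial for $k=0$. For $k\ge1$ and $j<k$, let $\Delta_j(v_{\le j})$
be the function $V_j$ on the instance $(F_0,\dots,F_k)$ minus the function $V_j$
on the instance $(F_0,\dots,F_{k-1})$. By non-clairvoyance, the two instances
have the same allocation rule in period $j$. So, by~\eqref{eq:envelope},
$\Delta_j$ does not depend on $v_j$. In particular, $\Delta_0$ is constant, and
$\Delta_j=\E_j\Delta_j=\Delta_{j-1}$ for $1\le j<k$. Therefore
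\[
 I_k-\sigma_k=\E_kQ_k-Q_{k-1}=\Delta_{k-1}
\]
is constant.

For part (b), evaluating~\eqref{eq:Q} at $v_k=0$ and using $Q_k\ge0$ gives
$\sum_{j\le k}\sigma_j\le\sum_{j<k}u_j(v_j)$. By part (a), the sum
$\sum_{j\le k}(I_j-\sigma_j)$ is constant. It thus equals its expectation, which
is $\E Q_k\ge0$.

For part (c), the revenue is the expected welfare $\sum_{j\le k}\E[R_j+I_j]$
minus the expected utility $\E Q_k=\sum_{j\le k}\E[I_j-\sigma_j]$.\qed

\end{document}
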